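\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\CL{\mathcal C}
\newcommand\FL{\mathcal F}
\newcommand\HL{\mathcal H}
\newcommand\IL{\mathcal I}
\newcommand\JL{\mathcal J}
\newcommand\LL{\mathcal L}
\newcommand\PL{\mathcal P}
\newcommand\TL{\mathcal T}
\newcommand\Cl{\mathbf C}
\newcommand\Nl{\mathbf N}
\newcommand\Tl{\mathbf T}
\newcommand\Zl{\mathbf Z}
\newcommand\eps{\varepsilon}
\newcommand\om{\omega}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Ad{Ad}

\begin{document}
\title[Invariant Hilbert modules]{Toeplitz $C^*$-Algebras of Invariant Hilbert Modules on Symmetric Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 47B35, 32M15; Secondary 46L05, 17C36}
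\keywords{symmetric domain, Hilbert module, Toeplitz operator, primitive ideal, type I $C^*$-algebra}

\begin{abstract}
We determine the primitive ideals of the Toeplitz $C^*$-algebra of every $K$-invariant Hilbert module completion of the polynomials on an irreducible bounded symmetric domain. This covers all $K$-invariant measures of compact support. The ideals are kernels of explicit irreducible representations attached to ``limit weights''. We decide when the algebra is of type I, and when its spectrum is given by the tripotents. For hypergeometric measures on a fixed Kepler variety the algebra does not depend on the measure, whereas a measure carried by two $K$-orbits can give an algebra which is not of type I.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{\bf Introduction}
Let $\Omega$ be an irreducible bounded symmetric domain with connected linear isotropy group $K$. Upmeier showed that the irreducible representations of its Hardy--Toeplitz $C^*$-algebra correspond to the tripotents of the underlying Jordan triple \cite{U2,U3}. Weighted Bergman spaces and $K$-circular domains are treated in \cite{U4}, and Kepler varieties in \cite{U5}. Misra and Upmeier \cite[Theorem 6.5]{MU} constructed an irreducible representation for each tripotent of rank $\le\ell$ for certain measures $M_{k,\ell}$ on boundary orbits of Kepler varieties. They remark, without proof, that there are no others. Their argument depends on the hypergeometric form of the moments.

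Here we drop all assumptions on the measure other than invariance and compact support. The inner product need not even come from a measure. Theorem \ref{main} gives all primitive ideals, describes their inclusions and the equivalences between the corresponding representations up to the action of $K$, and characterizes the type I case. In that case it lists all irreducible representations; otherwise, by Glimm's theorem, no such list can be expected. Theorem \ref{regular} gives a necessary and sufficient condition for the spectrum to be the one predicted in \cite{MU}. It proves that prediction, provides a composition series, and shows that for fixed $\ell$ the algebras of \cite{MU} all coincide.

Peaking functions are the basic tool of \cite{U2,U5,MU}. We use conical polynomials, which peak along a whole flag of Peirce spaces and, unlike exponentials, respect the Peter--Weyl decomposition. Taking limits of translated weights is the method of Curto and Muhly \cite{CM} for weighted shifts, where the group is a torus. Our last example is modelled on the irrational slopes of Salinas, Sheu and Upmeier \cite{SSU}. The main additional difficulty for a non-abelian group is to decide which limits are irreducible. This is done in Section \ref{flat}.

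\section{\bf Invariant Hilbert modules and homogeneous operator tuples}
Let $\Omega$ be the unit ball of an irreducible hermitian Jordan triple $V$ of rank $r$, dimension $d$ and characteristic multiplicities $a,b$ \cite{Lo}. For any triple $W$ let $K(W)$ be the identity component of its automorphism group, so that $K=K(V)$. Let $S_i$ be the manifold of tripotents of rank $i$, and $S=S_r$. The polynomial algebra is a sum of inequivalent irreducible $K$-modules $\PL_m$, indexed by partitions $m\in\Nl_+^r$. We give $\PL_m$ the norm of $L^2(S)$. It is related to the Fischer--Fock norm by $\|p\|_S^2=\|p\|_V^2/(d/r)_m$, where $(\nu)_m=\prod_j(\nu-\frac a2(j-1))_{m_j}$ \cite{FK1}.

Multiplication by a linear form $v\in V^*$ is a sum of components $T_v^j:\PL_m\to\PL_{m+\eps_j}$. If $v$ runs through an orthonormal basis, then by \cite{U6} (see also \cite{GKP})
\begin{equation}\label{pieri}
\sum_v\|T_v^jp\|_S^2=\|p\|_S^2\prod_{i\ne j}\frac{m_j-m_i+\frac a2(i-j+1)}{m_j-m_i+\frac a2(i-j)}\qquad(p\in\PL_m).
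\end{equation}
Whenever $m+\eps_j$ is a partition, the product lies between two positive constants.

A $K$-invariant semi-inner product on the polynomials makes the $\PL_m$ orthogonal and equals $w(m)(p|q)_S$ on $\PL_m$. By \eqref{pieri}, the multiplication operators $M_p$ are bounded if and only if $w(m+\eps_j)\le Cw(m)$ for some $C$. A function $w\ge0$ with this property and $w(0)>0$ is called a {\bf weight}. The resulting modules include the models of $K$-homogeneous tuples in \cite{GKP}. Define the {\bf ratios} by $\rho_j(m)=w(m+\eps_j)/w(m)$ if both points lie in the support of $w$, and $\rho_j(m)=0$ otherwise. After rescaling each $\PL_m$, the Hilbert module becomes
\begin{equation}\label{model}
\HL_w=\bigoplus_{w(m)>0}\PL_m\subset L^2(S),\qquad M_v=\sum_jT_v^j\sqrt{\rho_j}.
\end{equation}
The {\bf Toeplitz $C^*$-algebra} $\TL=\TL_w$ is generated by $1$ and the $M_v$. If the inner product comes from a compactly supported measure $\mu$, then $T_\mu(\bar pq)=M_p^*M_q$, so $\TL_w$ is the algebra generated by all Toeplitz operators with continuous symbol.

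The group $K$ acts on $\TL$ by $\alpha_k(M_p)=M_{p\circ k^{-1}}$. For a representation $\sigma$ put $k\sigma=\sigma\circ\alpha_k^{-1}$. Its {\bf support} $\supp\sigma\subset V$ is the common kernel of all $v\in V^*$ with $\sigma(M_v)=0$. The support depends only on $\ker\sigma$, and $\supp k\sigma=k\supp\sigma$. Moreover $k\sigma$ depends only on the restriction of $k$ to $\supp\sigma$. For general facts on $C^*$-algebras we refer to \cite{D}. Ideals are closed and two-sided, and a group written as a superscript denotes fixed points. By averaging, an ideal invariant under a compact group has an invariant approximate unit.

\section{\bf Peirce blocks and peaking functions}
Write $D(x,y)z=\{xyz\}$, normalized so that the Peirce spaces $V_2^c,V_1^c,V_0^c=:V^c$ of a tripotent $c$ are the eigenspaces of $D(c,c)$ for $2,1,0$. Fix a frame $e_1,\dots,e_r$ and put $e_I=\sum_{j\in I}e_j$ and $c_j=e_1+\dots+e_j$. The {\bf gaps} of $m\in\Zl^r$ are the numbers $m_j-m_{j+1}$, where $m_{r+1}=0$. The minors $N_j$ define the conical functions $N_m=\prod_jN_j^{m_j-m_{j+1}}$.

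For a maximal torus whose Lie algebra contains all $iD(e_j,e_j)$, the highest weight vector of $\PL_m$ is $N_m$ \cite{U1}. Under an invariant inner product its weight is proportional to $\sum m_jD(e_j,e_j)$, and it takes the value $-2m_j$ on $D(e_j,e_j)$. Roots of $K$ take only the values $0,\pm1$ there. Hence
\begin{equation}\label{parity}
\text{the weights of two conical functions never differ by a root.}
\end{equation}
We also need the norm formula (\cite{U2}, \cite[Chapter XI]{FK2})
\begin{equation}\label{norm}
\|N_m\|_S^2=\frac{(1+\frac a2(r-1))_m}{(d/r)_m}\prod_{i<j}\frac{(1+\frac a2(j-i-1))_{m_i-m_j}}{(1+\frac a2(j-i))_{m_i-m_j}}.
\end{equation}

A subset $J=\{j_1<\dots<j_s\}$ of $\{1,\dots,r\}$ divides the indices into {\bf blocks}
$$\{1,\dots,j_1\},\ \dots,\ \{j_{s-1}+1,\dots,j_s\},\ \{j_s+1,\dots,r\},$$
where $j_0=0$. The last one is the {\bf tail}, and is absent if $r\in J$. Put $W_I=V^{c_{j_s}}$ for the tail and $W_I=V_2^{e_I}$ for the other blocks $I$. These mutually orthogonal irreducible subtriples will also be called blocks. Only the tail can fail to be of tube type. Let $W_J$ be their sum and $S_J$ the Shilov boundary of $W_J$. Put
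\begin{align*}
\Lambda_J&=\{m\in\Zl^r:\ m_j\ge m_{j+1}\text{ for }j\notin J\},\\
\Gamma_J&=\{m\in\Zl^r:\ m_j=m_{j+1}\text{ for }j\notin J\}.
\end{align*}
The centralizer $K_J\subset K$ of the $D(c_j,c_j)$, $j\in J$, is connected. Its Lie algebra contains $iD(y,y)$ for all $y\in W_J$, so $K_J$ restricts onto $\prod_IK(W_I)$. For $\gamma\in\Gamma_J$ it preserves the line $\Cl N_\gamma$, and $|N_\gamma|=1$ on $S_J$.

For $m\in\Lambda_J$ let $\LL_m\subset L^2(S_J)$ be the irreducible $K_J$-module generated by $N_m$. It is the tensor product of the spaces $\PL_{m|_I}(W_I)$, with negative powers of the determinant allowed outside the tail. Multiplication by $v|_{W_J}$ again has components $T_v^j:\LL_m\to\LL_{m+\eps_j}$. By \eqref{pieri}, such a component is non-zero for some $v$ whenever $m+\eps_j\in\Lambda_J$.

\begin{proposition}\label{peak}
Let $\gamma_n\in\Gamma_J$ be a sequence whose gaps at all $j\in J$ tend to $\infty$. There are linear maps $U_n:\LL_m\to\PL_{m+\gamma_n}$, defined for each $m\in\Lambda_J$ and large $n$, such that $U_nN_m\in\Cl N_{m+\gamma_n}$ and
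$$\|U_nf\|\to\|f\|,\qquad (T_v^jU_n-U_nT_v^j)f\to0,\qquad (T_v^{j*}U_n-U_nT_v^{j*})f\to0.$$
\end{proposition}
\begin{proof}
Put $h_n=N_{\gamma_n}/\|N_{\gamma_n}\|_S$. By \eqref{norm}, $\|N_{\gamma_n+\gamma}\|_S/\|N_{\gamma_n}\|_S\to1$ for each $\gamma\in\Gamma_J$. Thus $|N_j|^2$, $j\in J$, has integral $1$ for every cluster point of the probability measures $|h_n|^2dz$ on $S$. On $\overline\Omega$ we have $|N_j|\le1$. Equality forces the component of $z$ in $V_2^{c_j}$ to be unitary, and then $z\in V_2^{c_j}\oplus V_0^{c_j}$ by \cite[Lemma 6.2]{Lo}. So each cluster point is carried by $S\cap W_J=S_J$. Being $K_J$-invariant, it is the invariant probability measure on $S_J$. Applying this to $\gamma_n-\gamma$ gives
\begin{equation}\label{conc}
\|h_nF\|_S\to\|F\|_{S_J}\qquad(F=p/N_\gamma,\ p\text{ a polynomial},\ \gamma\in\Gamma_J).
\end{equation}

The $K_J$-translates of the rational function $N_m$ on $V$ span an irreducible module, because $N_{m+\gamma_n}$ is a highest weight vector. This module restricts isomorphically onto $\LL_m$. Let $f\mapsto\tilde f$ be the inverse map, and put $U_nf=h_n\tilde f\in\PL_{m+\gamma_n}$. The first limit is \eqref{conc}. For the second, apply \eqref{conc} to $v\tilde f-\widetilde{vf}$, which vanishes on $S_J$, and take isotypic components.

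For the third, let $f\in\LL_{m'}$ and $m=m'-\eps_j$. Both terms vanish if $m\notin\Lambda_J$, so let $m\in\Lambda_J$. Summing over an orthonormal basis, $\sum_vT_v^{j*}T_v^j$ is a scalar $\kappa$ on $\LL_m$ and a scalar $\kappa_n$ on $\PL_{m+\gamma_n}$, and we have shown that $\kappa_n\to\kappa$. Taking traces, we see that $\sum_vT_v^jT_v^{j*}$ acts on $\LL_{m'}$ and $\PL_{m'+\gamma_n}$ by
$$\kappa\,\frac{\dim\LL_m}{\dim\LL_{m'}}\qquad\text{and}\qquad\kappa_n\,\frac{\dim\PL_{m+\gamma_n}}{\dim\PL_{m'+\gamma_n}}.$$
The second number tends to the first by Weyl's dimension formula, since every positive root of $K$ which is not a root of $K_J$ has inner product with the weight of $N_{\gamma_n}$ tending to $\infty$. Hence $\sum_v\|T_v^{j*}U_nf\|^2\to\sum_v\|T_v^{j*}f\|^2$. The first two limits give $(T_v^{j*}U_nf|U_nT_v^{j*}f)\to\|T_v^{j*}f\|^2$. Now expand $\sum_v\|(T_v^{j*}U_n-U_nT_v^{j*})f\|^2$.
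\end{proof}

\section{\bf Limit weights}
Regard $\Lambda_J$ as a graph with edges $\{m,m+\eps_j\}$. A {\bf $J$-weight} is a positive function $\om$ on a connected subset $O\subset\Lambda_J$ whose ratios $\rho_j(m)=\om(m+\eps_j)/\om(m)$ are at most $C$. Edges not contained in $O$ are given ratio $0$. A {\bf pointed weight} is a pair $(\om,m)$ with $m\in O$, taken up to positive multiples and simultaneous translation by $\Gamma_J$. It is determined by the following data:
\begin{itemize}
\item the gaps of $m$, those at $j\in J$ being replaced by $\infty$;
\item for every finite lattice path starting at $m$, the product of the ratios of its edges.
\end{itemize}
We give pointed weights the metrizable topology of convergence of these data.

Fix a weight $w$, viewed as an $\emptyset$-weight on its support, and let $X$ be the closure of the set of all $(w,m)$. This space is compact. Indeed, any sequence of base points has a subsequence $m+\gamma_n$, with $\gamma_n$ as in Proposition \ref{peak}, along which all $\rho_j(q+\gamma_n)$, $q\in\Lambda_J$, converge. Let $O$ consist of the points joined to $m$ by edges with positive limit ratio. Then $(w,m+\gamma_n)\to(\om,m)$, where
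$$\om(q)=\lim_{n\to\infty}\frac{w(q+\gamma_n)}{w(m+\gamma_n)}\qquad(q\in O).$$
The $\om$ occurring in $X$, including $w$ itself, are the {\bf limit weights} of $w$.

The {\bf orbit} of $\om$ is $\{(\om,m):m\in O\}\subset X$. If $(\om,m_n)\to(\om',m')$ and $m'+q\in O'$, then $(\om,m_n+q)\to(\om',m'+q)$. Hence the closure $X_\om$ of the orbit is a union of orbits, and an orbit with one isolated point is discrete. The weights occurring in $X_\om$ are the {\bf limits of $\om$}. We call $\om$ {\bf recurrent} if its orbit is not discrete.

A block $I$ is {\bf active} if $\rho_j\not\equiv0$ for some $j\in I$. If $\om'$ is a limit of $\om$, then $J'\supset J$ and each active block of $\om'$ lies in an active block of $\om$. A {\bf period} of $\om$ is a vector $\gamma\in\Zl^r$, constant on each block, whose translation preserves $O$ and all ratios. Periods vanish on the tail and on inactive blocks. They form a group $\Gamma_\om\subset\Gamma_J$, and the orbit of $\om$ is in bijection with $O/\Gamma_\om$. If $\Gamma_\om=\Gamma_J$, the points of the orbit are distinguished by their finite gaps, so $\om$ is not recurrent.

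\begin{proposition}\label{limit}
For every limit weight $\om$ there is a representation $\pi_\om$ of $\TL$ on $\HL_\om=\bigoplus_{m\in O}\LL_m$ with
\begin{equation}\label{pi}
\pi_\om(M_v)=\sum_jT_v^j\sqrt{\rho_j}.
\end{equation}
The vector state $\phi_\xi$ of $\pi_\om$ defined by $N_m$ depends weak$^*$-continuously on $\xi=(\om,m)\in X$.
\end{proposition}
\begin{proof}
Let $(w,m+\gamma_n)\to\xi$. Let $A$ be a non-commutative polynomial in the $M_v$ and $M_v^*$, and $A^\om$ the same polynomial in the operators \eqref{pi}. Proposition \ref{peak} gives $(AU_n-U_nA^\om)f\to0$ for $f$ in the algebraic sum of the $\LL_q$, $q\in O$. Therefore $\|A^\om\|\le\|A\|$, which proves existence. It also shows that $\phi_{(w,m+\gamma_n)}\to\phi_\xi$. Continuity follows, since the orbit of $w$ is dense.
\end{proof}

The inactive blocks contribute a fixed tensor factor to $\HL_\om$ on which $\TL$ acts trivially. From now on we omit this factor from $\HL_\om$, $\LL_m$ and $N_m$. Let $W$ be the sum of the active blocks and $G$ the product of their groups $K(W_I)$. It is a quotient of $K_J$, and $G=G_s\Tl_\om$, where $G_s$ is the commutator subgroup and the torus $\Tl_\om$ acts by a scalar on each block. The representation $\pi_\om$ is $G$-covariant with support $W$, and $\HL_\om$ is multiplicity-free under $G$. An invariant element of the commutant $\CL_\om=\pi_\om(\TL)'$ is scalar on each $\LL_m$, and these scalars agree along edges. Thus
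\begin{equation}\label{erg}
\CL_\om^G=\Cl.
\end{equation}

Multiplication by $N_\gamma$, $\gamma\in\Gamma_\om$, is a unitary in $\CL_\om$. If we identify $f$ with $N_\gamma f$, formula \eqref{pi} defines operators $\sigma_\om(M_v)$ on
$$\bigoplus_{m\in O/\Gamma_\om}\LL_m.$$
The torus $\Tl_\om$ maps onto the dual of $\Gamma_\om$. Fourier transformation over $\Gamma_\om$ therefore decomposes $\pi_\om$ into a direct integral of the translates $t\sigma_\om$, $t\in\Tl_\om$. In particular $\sigma_\om$ is a representation of $\TL$, and $\ker\pi_\om=\bigcap_t\ker t\sigma_\om$. By \cite[8.5.1]{D}, $\sigma_\om$ is irreducible if and only if the periods generate a maximal abelian subalgebra of $\CL_\om$.

\begin{lemma}\label{ideal}
Let $\xi=(\om,m)\in X$ and let $K_*$ be a closed group with $K_J\subset K_*\subset K$. Then $\bigcap_{k\in K_*}\ker k\sigma_\om$ is the largest $K_*$-invariant ideal $\IL$ with $\phi_\xi(\IL^{K_*})=0$.
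\end{lemma}
\begin{proof}
The intersection is the largest $K_*$-invariant ideal in $\ker\pi_\om$. If $\IL$ is invariant and $\pi_\om(\IL)\ne0$, then $\pi_\om(\IL)$ is non-degenerate by \eqref{erg}. So $\phi_\xi$ tends to $1$ along an invariant approximate unit.
\end{proof}

The next fact on compact group actions is standard.

\begin{lemma}\label{orbit}
Let $P,Q$ be primitive ideals and $K_*\subset K$ a closed subgroup. If $\bigcap_{k\in K_*}\alpha_kP\subset Q$, then $\alpha_kP\subset Q$ for some $k\in K_*$. If $\bigcap\alpha_kP=\bigcap\alpha_kQ$, then $\alpha_kP=Q$ for some $k\in K_*$.
\end{lemma}
\begin{proof}
By compactness the saturation of the closed set $\overline{\{P\}}$ is closed. This is the first claim. In the second case we obtain $\alpha_gP\subset\alpha_{k'}Q\subset P$ for some $g,k'$. Then $\alpha_{g^n}P\subset\alpha_gP$ for all $n\ge1$. A sequence of positive powers of $g$ tends to $1$, so $P\subset\alpha_gP$.
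\end{proof}

\section{\bf Flat blocks and irreducibility}\label{flat}
Let $I$ be an active block other than the tail, with $|I|\ge2$. We call $I$ {\bf flat} if membership of a point in $O$, and the ratio of an edge of $\Lambda_J$, depend only on the image of the point, respectively of the two endpoints, under the map replacing $m|_I$ by $\sum_{j\in I}m_j$. A limit weight without flat blocks is {\bf reduced}.

Let $L^2_n$ be the space of $L^2$-functions homogeneous of degree $n$ on the Shilov boundary of $W_I$. For $W_I$ of tube type this is the sum of all types with entry sum $n$. If $I$ is flat, we have $G$-equivariantly
\begin{equation}\label{split}
\HL_\om=\bigoplus_nL^2_n\otimes\FL_n,\qquad
\pi_\om(M_v)=\begin{cases}v\otimes R&v\in W_I^*,\\1\otimes R_v&v|_{W_I}=0,\end{cases}
\end{equation}
where the $\FL_n$ are modules for the remaining factors of $G$. Conversely, \eqref{split} for an active tube type block of rank $\ge2$ implies flatness. Indeed, the $G$-types determine $O$, and they show that $I$ is not the tail. The ratios are determined by the Hilbert--Schmidt norms of the components of the $\pi_\om(M_v)$.

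For $m\in O$ define $B(m)\subset O$ by $\overline{\mathrm{span}}\,\CL_\om\LL_m=\bigoplus_{q\in B(m)}\LL_q$. Each element of $\TL^{K_J}$ acts by a scalar on this space. Hence
\begin{equation}\label{class}
\phi_{(\om,q)}=\phi_{(\om,m)}\quad\text{on }\TL^{K_J}\qquad(q\in B(m)).
\end{equation}

\begin{lemma}\label{reduce}
For each $\xi=(\om,m)$ there is a reduced $\xi'\in X_\om$ with $\phi_{\xi'}=\phi_\xi$ on $\TL^{K_J}$. If $K_J\subset K_*\subset K$, every character of $\pi_\om(\TL^{K_*})$ is given by $\phi_{\xi'}$ for some reduced $\xi'\in X_\om$.
\end{lemma}
\begin{proof}
If $I$ is flat, choose $\delta$ supported on $I$, strictly decreasing there, with sum $0$. By \eqref{split}, $N_\delta\in\CL_\om$, so $m+n\delta\in B(m)$. Replace $\xi$ by a cluster point of $(\om,m+n\delta)$. By \eqref{class} this preserves the state on $\TL^{K_J}$. It enlarges $J$, so the process terminates. The diagonal algebra $\pi_\om(\TL^{K_*})$ embeds into $C(X_\om)$ by Proposition \ref{limit}. Its characters are therefore point evaluations, and we apply the first assertion.
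\end{proof}

\begin{lemma}\label{support}
The support of $\sigma_\om$ is the sum of the active blocks of dimension $>1$ and of lines $\Cl\sum_{j\in E}t_je_j$ with all $t_j>0$. Here $E$ runs through the classes of one-dimensional active blocks under the relation $\eps_i-\eps_j\in\Gamma_\om$.
\end{lemma}
\begin{proof}
Coordinates from different blocks shift $O/\Gamma_\om$ by different amounts, unless these blocks lie in one class $E$. So the linear relations split accordingly. An active block of dimension $>1$ carries no relation, since it is irreducible under $G_s$ and $\sigma_\om$ is $G_s$-covariant. If $\gamma=\eps_i-\eps_j$ is a period, then $\om(m+\gamma)/\om(m)$ is a constant $t^2$, and the coordinates $z_i,z_j$ satisfy $\sigma_\om(M_{z_i})=t\,\sigma_\om(M_{z_j})\ne0$.
\end{proof}

Consequently, the simple ideals of the subtriple generated by $\supp\sigma_\om$ are the active blocks of dimension $>1$ and certain lines $\Cl c$, where each $c$ is a sum of frame elements.

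Suppose $k\in K$ maps the active blocks of $\om$ onto those of $\om'$. Composition with $k^{-1}$ turns $k\pi_\om$ into a representation of the form \eqref{pi} over the blocks of $\om'$, whose weight is $\om$ with its coordinates renumbered. The next lemma also applies to such renumbered weights.

\begin{lemma}\label{eigen}
Let $\om,\om'$ have the same active blocks. Let $A\ne0$ intertwine $\pi_\om$ with $\pi_{\om'}$ and transform under $G$ by a character. Then $A$ is a multiple of $N_\gamma$, where $\gamma$ is constant on each block and zero on a block not of tube type. Translation by $\gamma$ carries $\om$ to a multiple of $\om'$.
\end{lemma}
\begin{proof}
By \eqref{erg} we may assume $A$ unitary. Comparing highest weights, $A\LL_m=\LL_{m+\gamma}$ for a fixed $\gamma$. Since $\gamma$ represents a character, $\sum\gamma_jD(e_j,e_j)$ is scalar on each block, which gives the stated form of $\gamma$. Comparing Hilbert--Schmidt norms of components shows that the ratios correspond. So $N_\gamma$ is an intertwiner too, and $N_\gamma^{-1}A$ is scalar by \eqref{erg}.
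\end{proof}

\begin{lemma}\label{finite}
If for some $m$ the spaces $\LL_q$, $q\in B(m)$, belong to finitely many $G_s$-types, then $\CL_\om$ is generated by the periods.
\end{lemma}
\begin{proof}
By \eqref{erg}, $\CL_\om$ acts faithfully on $\bigoplus_{B(m)}\LL_q$. Hence $G_s$ acts norm-continuously on $\CL_\om$, and its Lie algebra $\mathfrak g_s$ acts by bounded derivations. These are inner by the Kadison--Sakai theorem. Central extensions of a semisimple Lie algebra split uniquely, so the derivations are implemented by a unique Lie homomorphism $Y\mapsto a_Y$ into the skew-adjoint part of $\CL_\om$. By uniqueness it is $G$-equivariant. Thus the action of the universal cover of $G_s$ on $\HL_\om$ is a product of two commuting representations, one in $\CL_\om$ and one in $\CL_\om'$, and both commute with $\Tl_\om$. Accordingly $\HL_\om$ is a sum of modules $E\otimes E'$, with $E,E'$ irreducible and $\Tl_\om$ acting by a character.

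Suppose $a$ is non-zero on a simple ideal $\mathfrak s$. The image under $a$ of its Casimir element is a non-zero scalar by \eqref{erg}, so $\mathfrak s$ is non-trivial on every $E$. It is also non-trivial on some $E'$, for otherwise it would fix all $\pi_\om(M_v)$ and act trivially on $W$. Let $\lambda,\lambda'$ be the highest weights of such a pair. Choose a shortest chain $\beta_1,\dots,\beta_h$ in the Dynkin diagram of $\mathfrak s$ with $\beta_1\not\perp\lambda$ and $\beta_h\not\perp\lambda'$. By \cite[Theorem 3.1]{Dy}, both $\lambda+\lambda'$ and $\lambda+\lambda'-\sum\beta_i$ are highest weights of $E\otimes E'$. Since $\sum\beta_i$ is a root, this contradicts \eqref{parity}.

So $G_s$ acts trivially on $\CL_\om$, which is therefore generated by eigenvectors of $G$. Now apply Lemma \ref{eigen}.
\end{proof}

\begin{lemma}\label{induced}
Let $W_I$ be of tube type and of rank $\ge2$, and let $L\subset K(W_I)$ be the stabilizer of $e=e_I$. Let $F$ be an irreducible representation of $\Tl\times L$. If all highest weights of the representation of $K(W_I)$ induced from $F$ are weights of conical functions, then $L$ acts trivially on $F$.
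\end{lemma}
\begin{proof}
Let $M\subset L$ be the pointwise stabilizer of the frame, $T$ the maximal torus, and $\mathcal B\subset K(W_I)^\Cl$ the Borel subgroup for which the minors are eigenfunctions. By the Gauss decomposition, $\mathcal Be$ is the set where no minor vanishes, and the stabilizer of $e$ in $\mathcal B$ is $\mathcal B\cap M^\Cl$.

Suppose $M$ acts non-trivially. Then $F$ contains an eigenvector for $\mathcal B\cap M^\Cl$ whose character is non-trivial on $T\cap M$. Extend this character to $\mathcal B$. The eigenvector then extends to a $\mathcal B$-eigensection over $\mathcal Be$ of the bundle $K(W_I)^\Cl\times_{L^\Cl}F$ over the invertible elements. After multiplication by a conical function with large gaps and suitable degree, the section is regular everywhere and has the homogeneity prescribed by $F|_\Tl$. We obtain a highest weight vector of the induced representation which is not fixed by $T\cap M$. But the weights of conical functions are trivial on $T\cap M$.

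So the kernel of $L$ on $F$ contains $M$. Being normal, it contains all Peirce reflections of the Jordan algebra $W_I$. These generate a group which is transitive on Jordan frames \cite[Section IV.2]{FK2}, so the kernel is $L$.
\end{proof}

\begin{theorem}\label{irr}
The representation $\sigma_\om$ is irreducible if and only if $\om$ is reduced. In that case $\CL_\om$ is generated by the periods.
\end{theorem}
\begin{proof}
If $I$ is flat, the operator $N_\delta\in\CL_\om$ from the proof of Lemma \ref{reduce} commutes with the periods and is not fixed by $G_s$. So $\sigma_\om$ is reducible.

For the converse we use downward induction on $|J|$. By Lemma \ref{finite} it suffices to find a flat block when $B(m)$ involves infinitely many $G_s$-types. This cannot happen for $|J|=r$, where $G_s$ is trivial.

\emph{Step 1.} For some active block $I$, a gap $m_j-m_{j+1}$ is unbounded on $B(m)$, where either $j,j+1\in I$, or $j=r\in I$ and $W_I$ is not of tube type. Passing to a limit along $B(m)$ and reducing, we obtain a reduced $(\om',m')\in X_\om$ with $j\in J'\setminus J$ and with the same state on $\TL^{K_J}$ as $(\om,m)$. Every $J'$-block in $W_I$ is a proper subspace. By induction $\sigma_{\om'}$ is irreducible, and Lemma \ref{ideal} gives
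\begin{equation}\label{sat}
\ker\pi_\om=\bigcap_{k\in K_J}\ker k\sigma_{\om'}.
\end{equation}

An irreducible covariant representation of a separable $C^*$-dynamical system with compact group is induced from a closed subgroup and a covariant factor representation (\cite{T}; see also \cite{Ka}). By \eqref{erg} this applies to $\pi_\om$. Thus $\HL_\om$ consists of the $H$-equivariant $L^2$-functions $\eta:G\to\FL$, for a closed subgroup $H$, and
$$(\pi_\om(A)\eta)(g)=(g\varrho)(A)\,\eta(g)$$
for an $H$-covariant factor representation $\varrho$ on $\FL$. Its kernel is primitive. By \eqref{sat} and Lemma \ref{orbit} we may assume $\ker\varrho=\ker\sigma_{\om'}$.

Then $H$ preserves $Z=\supp\sigma_{\om'}$ and its projection $Z_I$ to $W_I$. By \eqref{sat}, $Z_I\ne0$. Let $Y$ be a simple ideal of the subtriple generated by $Z_I$, and put $D_Y=\sum D(y,y)|_W$, summed over an orthonormal basis of $Y$. Since $H$ permutes the simple ideals, the $H$-orbit $\{D_1,\dots,D_h\}$ of $D_Y$ is finite.

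\emph{Step 2: $D_Y$ is scalar on $W_I$.} Otherwise all $D_i$ have non-zero components in some simple ideal of $\mathfrak g^\Cl$. Let $E_\theta$ be a highest root vector of this ideal and $\beta$ the Killing form. The function
$$f(g)=\prod_{i=1}^h\beta(\Ad_gD_i,E_\theta)$$
is real-analytic, non-zero and right $H$-invariant. It is a highest weight vector of weight $h\theta$. Realize $N_m$ as a function $\eta$ on $G$. Being $G$-finite, $\eta$ is real-analytic and takes values in a finite-dimensional subspace $\FL^0\subset\FL$. Each $f^n\eta$ is a non-zero highest weight vector, hence a multiple of $N_{m+n\lambda}$, where $N_\lambda$ has weight $h\theta$. Along a subsequence, $(\om,m+n\lambda)$ converges to a pointed $J''$-weight $\xi''$, and $\lambda\in\Gamma_{J''}$.

Normalize the measures $|f|^{2n}\|\eta\|^2dg$ and push them forward by $g\mapsto(g,\eta(g)/\|\eta(g)\|)$ to the product of $G$ with the unit sphere of $\FL^0$. Let $\nu$ be a cluster point along our subsequence. Then
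\begin{equation}\label{nu}
\phi_{\xi''}(A)=\int(\zeta|(g\varrho)(A)\zeta)\,\nu(dg,d\zeta).
\end{equation}
By Cauchy--Schwarz the integrals of $|f|^2$ against the normalized measures increase with $n$. So the support of $\nu$ contains a point $(g,\zeta)$ with $f(g)\ne0$.

If $v$ vanishes on $W_{J''}$, then $\phi_{\xi''}(A^*M_v^*M_vA)=0$ for all $A$. By \eqref{nu}, $(g\varrho)(M_v)$ vanishes on the cyclic subspace generated by $\zeta$. As $g\varrho$ is a factor representation, $(g\varrho)(M_v)=0$. Hence $gZ\subset W_{J''}$, and so $gY\subset W_{J''}$. It follows that $i\Ad_gD_Y$ comes from the Lie algebra of $K_{J''}$, and preserves the line $\Cl N_\lambda$. The stabilizer of that line in $\mathfrak g$ involves only the Cartan subalgebra and roots orthogonal to $\theta$. Therefore $\beta(\Ad_gD_Y,E_\theta)=0$, contradicting $f(g)\ne0$.

\emph{Step 3.} By Lemma \ref{support}, $Y$ is a $J'$-block or a line $\Cl c$ spanned by a sum of frame elements. If $Y$ is the tail of $J'$, then $D_Y$ annihilates a frame element in $W_I$. If $Y=V_2^c\ne W_I$, then $D_Y$ is a positive multiple of $D(c,c)$, as one sees by averaging over $K(Y)$. Step 2 excludes both cases. So $Y=\Cl c$ and $D(c,c)$ is scalar on $W_I$. This means that $W_I$ is of tube type, $c=e_I$ and $Z_I=\Cl e_I$. By Step 1, $|I|\ge2$.

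Thus $H\subset\Tl\times L\times\hat G$, where $L$ is as in Lemma \ref{induced} and $\hat G$ is the product of the other factors of $G$. Induce first to this subgroup. In the resulting representation $M_v$, $v\in W_I^*$, acts as $v(e_I)R$ for a fixed operator $R$. By Lemma \ref{induced}, $L$ acts trivially. Inducing further to $G$ gives \eqref{split}, so $I$ is flat.
\end{proof}

\section{\bf Boundary representations}
Two limit weights are {\bf congruent} if, ignoring inactive coordinates, one is carried to a multiple of the other by the following two operations: a renumbering which matches the active blocks with isomorphic active blocks, and a translation which is constant on each block and zero on a block not of tube type. We can now state the main result.

\begin{theorem}\label{main}
Let $w$ be an arbitrary weight, and let $\om,\om'$ denote reduced limit weights of $w$.
\begin{enumerate}
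\item[(a)] The representations $k\sigma_\om$, $k\in K$, are irreducible, and every primitive ideal of $\TL_w$ is the kernel of one of them.
\item[(b)] We have $k\sigma_\om\cong\sigma_{\om'}$ for some $k\in K$ if and only if $\om$ and $\om'$ are congruent.
\item[(c)] We have $\ker k\sigma_\om\subset\ker\sigma_{\om'}$ for some $k\in K$ if and only if $\om'$ is congruent to a reduced limit of $\om$. The kernels lie in the same $K$-orbit if and only if this holds in both directions.
\item[(d)] The algebra $\TL_w$ is of type I if and only if no reduced limit weight is recurrent. In that case every irreducible representation is equivalent to some $k\sigma_\om$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Irreducibility is Theorem \ref{irr}. Let $P$ be primitive, $\IL=\bigcap_k\alpha_kP$ and $\mathcal A=\TL/\IL$. Since $P$ is prime, a non-zero invariant ideal $\JL\subset\mathcal A$ has zero annihilator. As $\JL$ has an invariant approximate unit, $\JL^K$ is an essential ideal of the commutative algebra $\mathcal A^K$, and corresponds to a dense open subset of its spectrum. Choose non-zero $f_n\in\mathcal A^K$ whose cozero sets form a countable base. Every non-zero invariant ideal contains the ideal $\JL_n$ generated by some $f_n$. By Baire's theorem some character $x$ of $\mathcal A^K$ is non-zero on all $\JL_n^K$. Then $\IL$ is the largest invariant ideal of $\TL$ with $x(\IL^K)=0$.

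By Lemma \ref{reduce}, $x=\phi_\xi|_{\TL^K}$ for some reduced $\xi=(\om,m)$. For every such $\xi$, Lemmas \ref{ideal} and \ref{orbit} give $P=\ker k\sigma_\om$ for some $k$.

(b) A congruence is implemented by an element of $K$ permuting the frame, followed by multiplication by some $N_\gamma$. This proves sufficiency. For necessity we make two observations.

First, \emph{if $\ker k\sigma_\om=\ker\sigma_{\om'}$, we may assume that $k$ maps the active blocks of $\om$ onto those of $\om'$.} Indeed, $k$ matches the supports, hence the simple ideals described after Lemma \ref{support}. If it maps $\Cl c$ to $\Cl c'$, compose it with an element of $K$ fixing $c'$ and $V^{c'}$ pointwise, chosen so that the frame elements under $c$ go to multiples of those under $c'$. This does not change $k$ on the support.

Second, \emph{if $k$ matches the active blocks and $k\pi_\om$ is quasi-equivalent to $\pi_{\om'}$, then the weights are congruent.} By Theorem \ref{irr} both commutants are abelian and fixed by $G_s$. So there is a unitary intertwiner $A$, and $g\mapsto A^{-1}g(A)$ is a homomorphism from $G_s$ to an abelian group. Thus $G_s$ fixes $A$, and Lemma \ref{eigen} applies to a non-zero Fourier coefficient of $A$ under the central torus.

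If $k\sigma_\om\cong\sigma_{\om'}$, we adjust $k$ by the first observation, integrate over the central torus, and apply the second.

(c) If $\om'$ is a limit of $\om$, Proposition \ref{limit} and Lemma \ref{ideal} give $\bigcap_k\ker k\sigma_\om\subset\ker\sigma_{\om'}$. Sufficiency now follows from Lemma \ref{orbit} and (b).

Conversely, the inclusion makes $\phi_{(\om',m')}$ a character of $\pi_\om(\TL^K)$. Lemmas \ref{reduce}, \ref{ideal} and \ref{orbit} yield a reduced limit $\om_1$ of $\om$ and $k_1\in K$ with $\ker k_1\sigma_{\om'}=\ker\sigma_{\om_1}$. We may assume that $k_1$ matches the active blocks. Then $k_1\pi_{\om'}$ is $K_{J_1}$-covariant and has the same kernel as $\pi_{\om_1}$. So $\psi=\phi_{(\om',m')}\circ\alpha_{k_1}^{-1}$ is a character of $\pi_{\om_1}(\TL^{K_{J_1}})$. It agrees there with $\phi_{\xi_2}$ for some reduced $\xi_2=(\om_2,m_2)\in X_{\om_1}$.

The proof of Lemma \ref{ideal} also applies to $k_1\pi_{\om'}$. Together with Lemma \ref{orbit}, it shows that $\ker\sigma_{\om_2}$ is a translate of $\ker\sigma_{\om_1}$. By the first observation, the active blocks of $\om_2$ have the same total dimension as those of $\om_1$, in which they lie. Hence the active blocks coincide. The common $K_{J_1}$-average of $\psi$ and $\phi_{\xi_2}$ is a normal state for both $k_1\pi_{\om'}$ and $\pi_{\om_2}$, with central support $1$ by \eqref{erg}. These representations are therefore quasi-equivalent, and $\om'$ is congruent to $\om_2$, which is a limit of $\om$. The last assertion of (c) follows from Lemma \ref{orbit}.

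(d) Suppose no reduced limit weight is recurrent, and take $P$ and $x$ as in (a). The set $X(x)=\{\xi:\phi_\xi|_{\TL^K}=x\}$ is compact. By Zorn's lemma, among the closed unions of orbits meeting $X(x)$ there is a minimal one, $F$. By Lemma \ref{reduce}, $F\cap X(x)$ contains a reduced $(\om,m)$, and $F=X_\om$ by minimality. The orbit of $\om$ is discrete, hence open in $F$. Its complement $F'$ is a closed union of orbits, so it misses $X(x)$.

Choose $A\in\TL^K$ with $x(A)=1$ and $\phi_\xi(A)=0$ for all $\xi\in F'$. The eigenvalues of $\sigma_\om(A)$ then tend to $0$ on $O/\Gamma_\om$, so $\sigma_\om(A)$ is compact and non-zero. Thus every primitive quotient has a faithful irreducible representation containing the compact operators. It follows that $\TL$ is of type I and that its irreducible representations are determined by their kernels.

Conversely, let $\TL$ be of type I and $\om$ reduced. The largest liminal ideal of $\pi_\om(\TL)$ is non-zero and $G$-invariant, so it contains an invariant $A\ne0$. As $\sigma_\om(A)$ is compact, $\phi_\xi(A)$ is a non-zero continuous function on the orbit which exceeds any positive number in modulus at only finitely many points. So the orbit has an isolated point, and is discrete.
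\end{proof}

\section{\bf Hypergeometric and non-hypergeometric measures}
Let $w$ have support $\Nl_+^\ell$, where $1\le\ell\le r$. Let $\overline\Nl{}_+^\ell$ be the compact space of decreasing $\ell$-tuples in $\Nl\cup\{\infty\}$. We call $w$ {\bf regular} if, whenever $m_n\to\bar m$ and $m_n+\eps_j\in\Nl_+^\ell$, the ratio $\rho_j(m_n)$ has a positive limit $\rho_j(\bar m)$, and this limit is $1$ if $\bar m_j=\infty$.

For $c\in S_i$ put $p^{(c)}(\zeta)=p(c+\zeta)$, $\zeta\in V^c$. Given a weight $w^{(i)}$ on $V^c$ with support $\Nl_+^{\ell-i}$, consider on its Hilbert module $\HL^c$ the assignment
\begin{equation}\label{trip}
\sigma^{(c)}(M_p)=M_{p^{(c)}}.
\end{equation}

\begin{theorem}\label{regular}
For a weight $w$ with support $\Nl_+^\ell$ the following are equivalent.
\begin{enumerate}
\item[(i)] $w$ is regular.
\item[(ii)] For suitable $w^{(0)},\dots,w^{(\ell)}$, formula \eqref{trip} defines representations of $\TL_w$, and every irreducible representation is equivalent to one of them.
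\end{enumerate}
In this case the $\sigma^{(c)}$, $c\in S_0\cup\dots\cup S_\ell$, are irreducible and pairwise inequivalent. The ideals $\IL_i=\bigcap_{c\in S_i}\ker\sigma^{(c)}$ satisfy $0=\IL_0\subset\dots\subset\IL_\ell$ and
$$\IL_{i+1}/\IL_i\cong C(S_i)\otimes\mathcal K\quad(i<\ell),\qquad\TL_w/\IL_\ell\cong C(S_\ell),$$
where $\mathcal K$ denotes the compact operators. In the realization \eqref{model}, $\TL_w$ is the same algebra of operators for all regular weights with support $\Nl_+^\ell$.
\end{theorem}
\begin{proof}
Given $w^{(i)}$, define the $\{1,\dots,i\}$-weight $\om_i(m)=w^{(i)}(m_{i+1},\dots,m_r)$. Its period group is $\Zl^i$, and $k\sigma_{\om_i}\cong\sigma^{(kc_i)}$. This representation is irreducible by Theorem \ref{irr} applied to $V^c$. The forms $v$ for which $\sigma^{(c)}(M_v)$ is scalar, together with these scalars, determine the affine space $c+V^c$ if $i<\ell$ and the point $c$ if $i=\ell$. In either case they determine $c$, which proves inequivalence.

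Assume (i). If $m_n\to\bar m$, where $\bar m$ has $i$ infinite entries, then every cluster point of $(w,m_n)$ has ratios $1$ in the directions $j\le i$. Its other ratios are $\rho_j(\infty^i,\cdot)$, and they define a weight $w^{(i)}$. All blocks of size $\ge2$ other than the tail are flat, so reduction leads to $\om_i$. This weight is not recurrent, and Theorem \ref{main} gives (ii).

Assume (ii). The periods of $\om_i$ lie in $\pi_{\om_i}(\TL)$ and $\sigma_{\om_i}$ is irreducible, so they generate the commutant. The proof of Theorem \ref{main}(b) therefore shows that each reduced limit weight is congruent to some $\om_i$. It follows that its ratios are positive on all edges $\{m,m+\eps_j\}\subset\Lambda_J$ with $m\in O$ and $j\le\ell$. Indeed, this is clear if $\ell=r$ or $i=\ell$. In the remaining case the congruence must match the tails, without translation since $m_r=0$.

The reduction in Lemma \ref{reduce} preserves the ratios of these edges at the base point. By compactness of $X$, the ratios of $w$ inside $\Nl_+^\ell$ are therefore bounded below. So every limit weight has domain $\{m\in\Lambda_J:m_j=0\text{ for }j>\ell\}$, and the only active block on which this domain can be bounded below is the tail. The congruence must then match active tails without translation, so $i=\max J$, with $\max\emptyset=0$. Hence every cluster value of $\rho_j(m_n)$ is $1$ for $j\le i$, and is the corresponding ratio of $w^{(i)}$ for $j>i$. This is (i).

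Now let $w$ be regular and put $\IL_{\ell+1}=\TL$. The $\IL_i$ increase, because $\om_{i+1}$ is a limit of $\om_i$. By the description of cluster points above, $\TL^K\subset C(\overline\Nl{}_+^\ell)$. For $i<\ell$, the functions in $\IL_{i+1}^K$ vanish where $\bar m_{i+1}=\infty$. Using an invariant approximate unit, we find $\sigma^{(c)}(\IL_{i+1})\subset\mathcal K(\HL^c)$ for $c\in S_i$. This image is non-zero, since otherwise $\IL_i=\IL_{i+1}$, and Lemma \ref{orbit} would give inequivalent irreducible representations with equal kernels. For $i=\ell$ we have $\HL^c=\Cl$.

Thus $\IL_{i+1}/\IL_i$ embeds into the continuous sections of the homogeneous bundle $(\mathcal K(\HL^c))_{c\in S_i}$, with irreducible and pairwise inequivalent point evaluations. By the Stone--Weierstrass theorem \cite[11.1]{D} the embedding is onto. For $i<\ell$ the Hilbert bundle is trivial \cite[10.8.7]{D}, which gives the composition series. Lifting the invariant sections given by the projections onto the $\PL_q(V^c)$ shows that $\TL^K$ separates points. Hence $\TL^K=C(\overline\Nl{}_+^\ell)$.

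In particular, for $j\le\ell$ the projection $Q_n$ onto $\{m_j=n\}$ lies in $\TL_w$, and so does $Q_{n+1}M_vQ_n=T_v^j\sqrt{\rho_j}\,Q_n$. Therefore $T_v^j\sqrt{\rho_j}\,f\in\TL_w$ for every continuous $f$ vanishing where $\bar m_j=\infty$. If $w'$ is another regular weight, then $f_j=\sqrt{\rho'_j/\rho_j}-1$, defined as $0$ where $m+\eps_j$ is not a partition, is such a function. Hence
$$M_v'=M_v+\sum_jT_v^j\sqrt{\rho_j}\,f_j\in\TL_w.$$
By symmetry $\TL_{w'}=\TL_w$.
\end{proof}

\begin{corollary}
Let $x_1,\dots,x_h,y_0,\dots,y_h>\frac a2(\ell-1)$. Define
$$\|p\|^2=\frac{\prod_{i=1}^h(x_i)_m}{\prod_{i=0}^h(y_i)_m}\,\|p\|_V^2\qquad(p\in\PL_m,\ m\in\Nl_+^\ell),$$
and give the other types norm zero. Then all conclusions of Theorem \ref{regular} hold, whether or not this norm comes from a measure. The weight $w^{(i)}$ is obtained by lowering all parameters by $ia/2$.
\end{corollary}
\begin{proof}
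We have $\rho_j(m)=R(m_j-\frac a2(j-1))$, where $R(t)=(t+\frac dr)\prod(t+x_i)/\prod(t+y_i)$. This function is positive for $t\ge-\frac a2(\ell-1)$ and tends to $1$. Passing to $V^c$ shifts $j$ by $i$ and lowers $d/r$ by $ia/2$.
\end{proof}

By \cite[Sections 3 and 4]{MU} this applies to the measures $M_{k,\ell}$ and to the weighted Bergman measures $M_{\nu,\ell}$. The representations of \cite[Theorem 6.5]{MU} thus exhaust the spectrum, and the algebras $\TL_{k,\ell}$ and $\TL_{\nu,\ell}$ are spatially and $K$-equivariantly isomorphic for all $k$ and $\nu$. For general invariant measures the picture is different.

\begin{proposition}
Let $r\ge2$, $0<t<1$ and $0<s<t^2$. Let $\mu$ be the sum of the invariant probability measures on the $K$-orbits of $e_1+\sqrt s\,e_2$ and $\sqrt t\,(e_1+e_2)$. The Toeplitz $C^*$-algebra of $\mu$ is of type I if and only if $\log s/\log t$ is rational.
\end{proposition}
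\begin{proof}
By Schur orthogonality, the weight of the orbit of $\sqrt{\lambda_1}\,e_1+\sqrt{\lambda_2}\,e_2$ is $(a)_m/(ra/2)_m$ times the rank two spherical polynomial of type $m$ at $\lambda$; cf.\ \cite[Section 3]{MU}. That polynomial is the average of $N_m$ over the automorphisms of the Jordan algebra $V_2^{c_2}$. Therefore
$$w(m)=\frac{(a)_m}{(ra/2)_m}\big(s^{m_2}\psi(m_1-m_2)+t^{m_1+m_2}\big)\qquad(m\in\Nl_+^2),$$
where $\psi$ is the moment sequence of a probability measure with support $[s,1]$. In particular $\psi(n+1)/\psi(n)\to1$. With $n=m_1-m_2$, the second summand divided by the first is $(t^2/s)^{m_2}\,t^n/\psi(n)$.

If exactly one gap tends to infinity, this quotient tends to $0$ or $\infty$, and the limit weight has $\Gamma_\om=\Gamma_J$. If both do, the possible limit weights on $\Zl^2$ are $s^{m_2}$, $t^{m_1+m_2}$ and
$$s^{m_2}+\kappa\,t^{m_1+m_2}\qquad(0<\kappa<\infty).$$
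The first two again have $\Gamma_\om=\Gamma_J$. A weight of the last kind does occur, since for each large $n$ we can choose $m_2$, tending to infinity with $n$, so that the quotient lies in $[1,t^2/s]$. Such a weight is reduced, and its orbit is homeomorphic to the subset $\kappa\,t^{\Zl}s^{\Zl}$ of $(0,\infty)$. It is recurrent exactly when $\log s/\log t$ is irrational. Now apply Theorem \ref{main}(d).
\end{proof}

\begin{thebibliography}{GKP}
\bibitem[CM]{CM} R. Curto, P. Muhly, \emph{$C^*$-algebras of multiplication operators on Bergman spaces}, J. Funct. Anal. \textbf{64} (1985), 315--329.
\bibitem[D]{D} J. Dixmier, \emph{$C^*$-Algebras}, North-Holland, Amsterdam, 1977.
\bibitem[Dy]{Dy} E. B. Dynkin, \emph{Maximal subgroups of the classical groups}, Amer. Math. Soc. Transl. (2) \textbf{6} (1957), 245--378.
\bibitem[FK1]{FK1} J. Faraut, A. Kor\'anyi, \emph{Function spaces and reproducing kernels on bounded symmetric domains}, J. Funct. Anal. \textbf{88} (1990), 64--89.
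\bibitem[FK2]{FK2} J. Faraut, A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Clarendon Press, Oxford, 1994.
\bibitem[GKP]{GKP} S. Ghara, S. Kumar, P. Pramanick, \emph{$\mathbb K$-homogeneous tuple of operators on bounded symmetric domains}, Israel J. Math. (2022); arXiv:2002.01298.
\bibitem[Ka]{Ka} F. Kamalov, \emph{Covariant representations of $C^*$-algebras and their compact automorphism groups}, arXiv:1104.1810.
\bibitem[Lo]{Lo} O. Loos, \emph{Bounded Symmetric Domains and Jordan Pairs}, Univ. of California, Irvine, 1977.
\bibitem[MU]{MU} G. Misra, H. Upmeier, \emph{Toeplitz $C^*$-algebras on boundary orbits of symmetric domains}, arXiv:1912.00674.
\bibitem[SSU]{SSU} N. Salinas, A. Sheu, H. Upmeier, \emph{Toeplitz operators on pseudoconvex domains and foliation $C^*$-algebras}, Ann. of Math. \textbf{130} (1989), 531--565.
\bibitem[T]{T} M. Takesaki, \emph{Covariant representations of $C^*$-algebras and their locally compact automorphism groups}, Acta Math. \textbf{119} (1967), 273--303.
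\bibitem[U1]{U1} H. Upmeier, \emph{Jordan algebras and harmonic analysis on symmetric spaces}, Amer. J. Math. \textbf{108} (1986), 1--25.
\bibitem[U2]{U2} H. Upmeier, \emph{Toeplitz operators on bounded symmetric domains}, Trans. Amer. Math. Soc. \textbf{280} (1983), 221--237.
\bibitem[U3]{U3} H. Upmeier, \emph{Toeplitz $C^*$-algebras on bounded symmetric domains}, Ann. of Math. \textbf{119} (1984), 549--576.
\bibitem[U4]{U4} H. Upmeier, \emph{Toeplitz Operators and Index Theory in Several Complex Variables}, Birkh\"auser, Basel, 1996.
\bibitem[U5]{U5} H. Upmeier, \emph{Toeplitz operators on Jordan--Kepler varieties}, Banach J. Math. Anal. \textbf{13} (2019), 314--337.
\bibitem[U6]{U6} H. Upmeier, \emph{Eigenvalues of $K$-invariant Toeplitz operators on bounded symmetric domains}, Integral Equations Operator Theory \textbf{93} (2021).
\end{thebibliography}
\end{document}
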